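\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\bz}{\mathbf{z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{\bf Local Average Network Effects in Peer Encouragement Designs: Exact Identification, Necessary Assumptions, and Minimax Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peer encouragement designs are used to study direct and peer effects when individuals interact within blocks and may refuse their assigned treatment. Kang and Imbens defined local network effects for these designs by averaging over the compliers of each block and then over blocks. When compliance varies across blocks, Wald ratios do not recover these effects. This paper gives closed-form, exactly unbiased estimators of the complier direct effect and of each complier peer effect, allowing two-sided noncompliance and arbitrary interference within blocks. For almost every encouragement mechanism, admitting even one take-up rule that violates personalized encouragement or monotonicity destroys identification of the direct effect. We also determine the minimax error, up to constants in the exponent, for any number $B$ of blocks of any size $n$ with at least $m$ compliers each. As $B\to\infty$, uniformly consistent estimation is possible if and only if $m(\log B)^{3/2}/\sqrt n\to\infty$, and no other randomization scheme lowers this threshold. With fair-coin encouragement, the direct effect is estimable at rate $B^{-1/2}$ uniformly in the block size if and only if the guaranteed share of compliers exceeds an explicit constant, approximately $0.144$.
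\end{abstract}

\section{Introduction}

\subsection{Motivation: Compliance That Varies Across Blocks}
Experiments in schools, villages and online classrooms often face two difficulties together. One person's treatment can change another person's outcome, and the investigator can only encourage treatment. \citet{KI} proposed the peer encouragement design for this situation. They introduced the local direct treatment effect ($LDT$) and two local peer treatment effects ($LPT$s), one for the treated state and one for the untreated state. Each is computed among the compliers of a block and then averaged with equal weight across blocks. It describes, for instance, what a program does for compliers in the average school.

Take-up is rarely the same in every school, and schools with high take-up may well be those where the program works best. A Wald ratio then overweights these schools. To undo the weighting, one would divide each block's intent-to-treat effect by its share of compliers. But this share is latent, and each block is randomized only once. This paper asks whether the local network effects can be recovered nonetheless, under which assumptions, and from how many blocks.

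\subsection{Prior Work}
Building on \citet{AIR}, \citet{Sobel} and \citet{HH}, Theorem 1 of \citet{KI} equates a Wald ratio with the complier $LDT$. Their Theorem 2 equates a second ratio with the difference of the two complier $LPT$s, and they argue that monotonicity does not identify the two separately. Their proofs establish these identities block by block. The population ratios, however, weight blocks by compliance, as is familiar without interference \citep{Frolich}, and in general differ from the stated estimands; see Section \ref{sec:wald}.

Later work has concentrated on effects that pool compliers. \citet{IJM} and \citet{HY} replace personalized encouragement by a restricted interference condition, under which the identified effect may partly operate through the treatments of peers. \citet{VB} and \citet{DGOS} identify spillover effects under one-sided noncompliance. \citet{NO} and \citet{AMSS} obtain bounds when take-up responds to the encouragement of peers. For factorial experiments, \citet{Blackwell}, \citet{BP} and \citet{Picchetti} identify complier effects under the analogue of personalized encouragement. \citet{NPS} and \citet{Goff} give general linear criteria for identification with instruments, and Goff derives a necessary and sufficient selection model for the interaction of two treatments. To our knowledge, this literature contains neither an unbiased estimator of the equally weighted effects nor their minimax rates.

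\subsection{Our Contribution}
First, under the assumptions of \citet{KI} and no others, we give exactly unbiased estimators of the complier $LDT$ and of each complier $LPT$ (Theorem \ref{thm:main}), and we list all identified linear estimands (Theorem \ref{thm:all}). Second, we show that personalized encouragement and monotonicity are necessary as well as sufficient, for both the equally weighted and the pooled direct effect (Theorem \ref{thm:nec}). Third, we find the minimax error up to constants in the exponent over the whole range of $(B,n,m)$ (Theorem \ref{thm:rate}), and the exact complier share above which block size is harmless (Theorem \ref{thm:share}).

Several of our tools are borrowed. We use the weights of \citet{Abadie03}, and we separate the two potential outcomes of compliers as in \citet{IR} and \citet{Abadie02}. Our estimator of the reciprocal of the number of compliers is a finite-population relative of the Gaussian construction of \citet{AA}. The minimax analysis uses polynomial approximation and moment matching \citep{LNS,CL}. Its closest precedent is population recovery, where a sample complexity exponential in the cube root of the dimension was found by \citet{PSW} and \citet{DOS}.

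\section{Peer Encouragement Design}

\subsection{Notation and Potential Outcomes}
A finite population consists of $B$ blocks, and block $i$ has $n_i$ members. Individual $j$ of block $i$ has a binary encouragement $Z_{ij}$, a binary treatment $D_{ij}$ and a real outcome $Y_{ij}$. Bold letters denote block vectors, and a subscript $(j)$ deletes the $j$th entry. Potential treatments are $D_{ij}(\bz)$ and potential outcomes are $Y_{ij}(\bd,\bz)$, for $\bz,\bd\in\{0,1\}^{n_i}$. They are fixed, so all randomness comes from the design. We write $I(\cdot)$ for an indicator.

\subsection{Protocol}
A simple random sample of $B_\phi\ge1$ blocks receives mechanism $\phi$, and the other $B_\psi\ge1$ blocks receive mechanism $\psi$. Given this allocation, all encouragements are independent. Under $\phi$, individual $j$ of block $i$ is encouraged with known probability $p^\phi_{ij}\in(0,1)$, and likewise under $\psi$, with $p_{ij}^\psi\ne p_{ij}^\phi$. We state definitions for $\phi$ and abbreviate $p_{ij}^\phi$ to $p_{ij}$.

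\section{Causal Assumptions}

\subsection{Exclusion, Personalization, and Monotonicity}
The following assumptions are those of \citet{KI}.

\begin{assumption}[Network Exclusion Restriction]\label{as:ex}
$Y_{ij}(\bd,\bz)=Y_{ij}(\bd)$ does not depend on $\bz$.
\end{assumption}
\begin{assumption}[Personalized Encouragement]\label{as:pe}
$D_{ij}(\bz)=D_{ij}(z_j)$ depends only on $z_j$.
\end{assumption}
\begin{assumption}[Monotonicity]\label{as:mo}
$D_{ij}(1)\ge D_{ij}(0)$.
\end{assumption}

Each individual then has a type $\tau_{ij}$: complier ($Co$) if $D_{ij}(z)=z$, always-taker ($At$) if $D_{ij}\equiv1$, or never-taker ($Nt$) if $D_{ij}\equiv0$. Let $\cC_i$ be the set of compliers in block $i$ and let $c_i=|\cC_i|$. Kang and Imbens require $c_i\ge1$. We also permit $c_i=0$, and set empty averages to zero.

\subsection{Identification When Each Block Is Seen Once}\label{sec:defid}
The full randomization distribution of a single block reveals every member's type, but no experiment reveals that distribution; \citet{CRS} discuss this issue without interference. We therefore use a more demanding notion of identification.

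Regard a block as a table $\omega$ of potential treatments and outcomes, and let $P_\omega$ be the law of its data $(\bZ,\bD,\bY)$ under $\phi$. Let $\Omega_{n,m}$ be the set of blocks of size $n$ that satisfy Assumptions \ref{as:ex}--\ref{as:mo} and have at least $m$ compliers. A block-level estimand $\theta(\omega)$ is \emph{identified} on a set of blocks if, for all finitely supported distributions $\pi,\pi'$ on that set,
\[
\sum_\omega\pi(\omega)P_\omega=\sum_\omega\pi'(\omega)P_\omega
\quad\Longrightarrow\quad
\sum_\omega\pi(\omega)\theta(\omega)=\sum_\omega\pi'(\omega)\theta(\omega).
\]
Identification of a ratio of two such averages is defined in the same way. Every mechanism gives each $\bz$ positive probability, so the definition is unchanged if the data come from $\psi$ or from both mechanisms. An estimand with an unbiased estimator is identified. The population average of an unidentified estimand cannot be estimated consistently, as one sees by drawing the blocks independently from $\pi$ or from $\pi'$.

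\section{Identification of Local Average Network Effects}

\subsection{Local Network Effects and Wald Ratios}\label{sec:wald}
Fix individual $j$'s treatment at $d$ and let the peers respond to their encouragements. The resulting individual, block and population averages are
\begin{gather*}
\Yb_{ij}(d,\phi)=E_\phi\,Y_{ij}\bigl(d,\bD_{i(j)}(\bZ_{i(j)})\bigr),\\
\Yb_i(d,\phi,Co)=\frac1{c_i}\sum_{j\in\cC_i}\Yb_{ij}(d,\phi),\qquad
\Yb(d,\phi,Co)=\frac1B\sum_{i=1}^B\Yb_i(d,\phi,Co).
\end{gather*}
The local network effects of \citet{KI} are
\begin{align*}
LDT(1,0,\phi,Co)&=\Yb(1,\phi,Co)-\Yb(0,\phi,Co),\\
LPT(d,\phi,\psi,Co)&=\Yb(d,\phi,Co)-\Yb(d,\psi,Co),\qquad d\in\{0,1\}.
\end{align*}
Block versions carry a subscript $i$, and versions for $At$ and $Nt$ are analogous. We shorten $LDT(1,0,\phi,Co)$ to $LDT$.

Let $DITT_i$ and $ET_i=c_i/n_i$ be the block average effects of one's own encouragement on one's outcome and treatment, and let $DITT$ and $ET$ be their averages over blocks. Kang and Imbens show that $DITT_i=ET_i\cdot LDT_i$. Hence
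\begin{equation}\label{eq:pooled}
\frac{DITT}{ET}=\frac{\sum_i (c_i/n_i)\,LDT_i}{\sum_i c_i/n_i},
\end{equation}
which we call the \emph{pooled} direct effect. It need not equal $LDT$. Suppose one block has two compliers with $Y_{1j}(\bd)=d_j$, and a second has one complier and one never-taker with zero outcomes. Then $LDT=1/2$, while $DITT/ET=2/3$.

\subsection{Identification of $LDT$s and $LPT$s}
For a block assigned to $\phi$, define the observable quantities
\begin{gather*}
W_{ij}=\frac{Z_{ij}}{p_{ij}}-\frac{1-Z_{ij}}{1-p_{ij}},\qquad
\kappa_{ij}=1-\frac{D_{ij}(1-Z_{ij})}{1-p_{ij}}-\frac{(1-D_{ij})Z_{ij}}{p_{ij}},\\
H_{ij}=\int_0^1\prod_{k\ne j}(1-s\kappa_{ik})\,ds .
\end{gather*}
Here $\kappa_{ij}$ is the weight of \citet{Abadie03}. Since $\kappa_{ik}\le1$, we always have $H_{ij}>0$.

\begin{theorem}[Identification of Complier $LDT$ and of Each Complier $LPT$]\label{thm:main}
Under Assumptions \ref{as:ex}--\ref{as:mo}, for every block $i$ and $d\in\{0,1\}$, the statistic
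\[
\widehat Y_i(d,\phi)=(2d-1)\sum_{j=1}^{n_i}H_{ij}W_{ij}I(D_{ij}=d)Y_{ij}
\]
has mean $\Yb_i(d,\phi,Co)$ under $\phi$. Any other statistic of the block's data that is unbiased throughout $\Omega_{n_i,1}$ differs from it by a function of $(\bZ_i,\bD_i)$ alone. If $\widehat Y(d,\phi)$ is the average of $\widehat Y_i(d,\phi)$ over the blocks assigned to $\phi$, and similarly for $\psi$, then
\begin{align*}
LDT(1,0,\phi,Co)&=E\{\widehat Y(1,\phi)-\widehat Y(0,\phi)\},\\
LPT(d,\phi,\psi,Co)&=E\{\widehat Y(d,\phi)-\widehat Y(d,\psi)\},\qquad d\in\{0,1\}.
\end{align*}
\end{theorem}

The idea is that $\kappa_{ik}$ equals one for a complier and has mean zero for anyone else. So for a complier $j$, the weight $H_{ij}$ has mean $\int_0^1(1-s)^{c_i-1}ds=1/c_i$. Moreover, $H_{ij}$ depends only on the encouragements of noncompliers, while outcomes depend only on the encouragements of compliers. The two are independent however complicated the interference may be.

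For the direct effect the block estimator is simply
\[
\widehat{LDT}_i=\sum_jH_{ij}W_{ij}Y_{ij}.
\]
With fair coins, $H_{ij}=\int_0^1(1+s)^r(1-s)^{n_i-1-r}ds$, where $r$ counts the peers of $j$ whose treatment differs from their encouragement. Applied to a single block without interference, $\widehat{LDT}_i$ is an exactly unbiased estimator of the sample local average treatment effect.

Theorem \ref{thm:main} shows that one-sided compliance is not needed to separate the two complier peer effects. The next result says what else can be learned. Call $\bd$ \emph{reachable} from a type vector $\bt$ if $d_k=1$ whenever $t_k=At$ and $d_k=0$ whenever $t_k=Nt$.

\begin{theorem}[All Identified Linear Estimands]\label{thm:all}
Let $\theta=\sum_j\sum_{\bd}a_j(\boldsymbol\tau,\bd)Y_j(\bd)$, where $\boldsymbol\tau$ is the block's type vector and the $a_j$ are known functions. Then $\theta$ is identified on $\Omega_{n,m}$ if and only if $a_j(\bt,\bd)=0$ whenever $\bt$ has at least $m$ compliers and $\bd$ is not reachable from $\bt$. In that case $\theta$ has an unbiased estimator.
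\end{theorem}

Theorem \ref{thm:all} is the explicit form, for this design, of the criteria of \citet{NPS} and \citet{Goff}. On $\Omega_{n,1}$ with $n\ge2$, it shows that $LPT(1,\phi,\psi,At)$ and $LPT(0,\phi,\psi,Nt)$ are identified, and that the remaining $LDT$s and $LPT$s of always-takers and never-takers are not.

\subsection{Necessity of Personalized Encouragement and Monotonicity}
One would like to dispense with Assumptions \ref{as:pe} and \ref{as:mo}, perhaps by redefining who counts as a complier. Let $g:\{0,1\}^n\to\{0,1\}^n$ be a take-up rule. Enlarge $\Omega_{n,0}$ by the blocks with $\bD(\bz)=g(\bz)$ and arbitrary outcomes satisfying Assumption \ref{as:ex}. An \emph{extension} of the direct effect defines $LDT_i$ on the new blocks as
\begin{equation}\label{eq:ext}
\sum_j\sum_{\bd_{(j)}}b_j(\bd_{(j)})\bigl\{Y_j(1,\bd_{(j)})-Y_j(0,\bd_{(j)})\bigr\},
\end{equation}
where the weights $b_j\ge0$ may depend on $g$ and $\phi$ but not on outcomes. For the pooled effect \eqref{eq:pooled}, it also assigns the new blocks a common value $c_i\ge0$.

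\begin{theorem}[Necessity]\label{thm:nec}
Suppose $g$ violates Assumption \ref{as:pe} or Assumption \ref{as:mo}. For Lebesgue-almost every $(p_1,\dots,p_n)\in(0,1)^n$, no extension of $LDT$, and no extension of the pooled direct effect, is identified on the enlarged model. If $g$ is coordinatewise nondecreasing, or if it is personalized, the conclusion holds for every $(p_1,\dots,p_n)$.
\end{theorem}

Thus an identification result that weakens the assumptions on take-up must give up something else. It may restrict outcomes, exclude some blocks of $\Omega_{n,0}$, or count changes in the treatments of peers as part of the effect. The results of \citet{IJM} and \citet{HY} are consistent with this. The proof also applies with $\Omega_{n,1}$ in place of $\Omega_{n,0}$, provided $g(\bz)$ always agrees with $\bz$ in some coordinate. Some such proviso is needed there, since a block made up entirely of defiers could be recognized from its data.

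\section{Estimation of Local Average Network Effects}

\subsection{How Many Blocks Are Needed?}
For bounded block sizes and outcomes, the estimators of Theorem \ref{thm:main} are averages of bounded statistics. In large blocks with few compliers their variance can be enormous, and we now ask how much of this is unavoidable.

Let all $B\ge2$ blocks belong to $\Omega_{n,m}$, where $n\ge2$ and $1\le m\le n$, and let all potential outcomes lie in $[-1,1]$. Suppose the probabilities $p_j^\phi,p_j^\psi$ are the same in every block. Fix $\eta>0$ such that these probabilities and $B_\phi/B$ lie in $[\eta,1-\eta]$ and $|p_1^\phi-p_1^\psi|\ge\eta$. Let $\theta$ be any one of $LDT$, $LPT(0,\phi,\psi,Co)$ and $LPT(1,\phi,\psi,Co)$, and put
\[
R(B,n,m)=\inf_{\widehat\theta}\ \sup\ \{E(\widehat\theta-\theta)^2\}^{1/2},
\]
where the infimum is over all estimators and the supremum is over all such populations.

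\begin{theorem}[Minimax Error]\label{thm:rate}
Let
\[
\Gamma=\min\Bigl\{\log B,\ \ \frac{m^{1/2}(\log B)^{3/4}}{n^{1/4}}+\frac{(\log B)^{3/2}}{n^{1/2}}\Bigr\}.
\]
There is a constant $C$, depending only on $\eta$, such that for all $B$, $n$ and $m$,
\begin{equation}\label{eq:rate}
C^{-1}e^{-C\Gamma}\le R(B,n,m)\le Ce^{-\Gamma/C}.
\end{equation}
If $m^2\ge n(\log B)/\eta$, then $C^{-1}\le\sqrt B\,R(B,n,m)\le C$. The lower bounds hold for the same estimands under every design that draws the encouragements independently of the potential treatments and outcomes.
\end{theorem}

In particular, along any sequence with $B\to\infty$,
\[
R(B,n,m)\to0\quad\Longleftrightarrow\quad \frac{m(\log B)^{3/2}}{\sqrt n}\to\infty .
\]
A single block needs more than order $\sqrt n$ compliers to escape the weak instrument problem. Replication across blocks relaxes this requirement by the factor $(\log B)^{3/2}$, and by no more. Under the original requirement of one complier per block, any sufficiently small fixed error takes $\exp\{\Theta(n^{1/3})\}$ blocks. The lower bound for $LDT$ in this regime uses outcomes without interference, so it also applies to averages of site-level complier effects in ordinary multisite trials.

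\subsection{A Critical Share of Compliers}
In practice one may be willing to assume that each block contains a fixed share $\rho$ of compliers. To obtain an exact threshold, suppose now that all $B$ blocks receive $\phi$, with a common probability $p$. Let $R_\phi(B,n,m)$ be the minimax error for $LDT$ in this experiment, again with outcomes in $[-1,1]$. Define
\[
v=\max\Bigl\{\frac p{1-p},\frac{1-p}p\Bigr\},\qquad
\lambda=\max_{0<s<1}\frac{\log(1+vs^2)}{-2\log(1-s)},\qquad
\rho^*=\frac{\lambda}{1+\lambda}.
\]

\begin{theorem}[Critical Share]\label{thm:share}
For $0<\rho\le1$,
\[
\sup_{B,n}\sqrt B\,R_\phi(B,n,\lceil\rho n\rceil)<\infty
\quad\Longleftrightarrow\quad \rho>\rho^* .
\]
When $\rho>\rho^*$, the unbiased estimator of Theorem \ref{thm:main} attains this uniform rate.
\end{theorem}

For $p=1/2$, numerical evaluation gives $\rho^*\approx0.144$. Above this share, the closed-form estimator has the optimal rate whatever the block size. At or below it, no estimator achieves that rate uniformly. In the two-mechanism design, the same upper bound covers both $LPT$s once $\rho$ exceeds the critical shares of $\phi$ and $\psi$.

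\section{Discussion}
The complier effects defined by \citet{KI} are all identified under their assumptions, although Wald ratios do not in general recover them. The assumptions on take-up cannot be weakened in the sense of Theorem \ref{thm:nec}. Whether the effects can be estimated well depends on the number of compliers relative to the size of the block. Small blocks and substantial compliance both give the usual rate, while large blocks with few compliers defeat every design.

Three points remain open. The constants in the exponents of \eqref{eq:rate} do not match, and we have not optimized them. The lower bound there uses both always-takers and never-takers, so one-sided noncompliance may permit better rates. Finally, we have not classified the exceptional mechanisms that Theorem \ref{thm:nec} allows for take-up rules that are neither nondecreasing nor personalized.

\section{Appendix}
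We drop the index $i$ when working within a block, and write $\|X\|=(EX^2)^{1/2}$.

\begin{lemma}\label{lem:U}
Consider a block in $\Omega_{n,0}$ with $c$ compliers. Let $X_1,\dots,X_n$ be functions of $\bD$, and for $0\le s\le1$ put
\[
U(s)=\sum_jW_jX_j\prod_{k\ne j}(1-s\kappa_k).
\]
If $c=0$, then $EU(s)=0$. If $c\ge1$, then $EU(s)=(1-s)^{c-1}\sum_{j\in\cC}E(W_jX_j)$. If in addition $|X_j|\le1$ and $v\ge\max\{p_j/(1-p_j),(1-p_j)/p_j\}$ for all $j$, then
\begin{equation}\label{eq:U2}
\|U(s)\|\le(1+v)\bigl(c+\sqrt{nv}+nvs\bigr)(1-s)^{c-1}(1+vs^2)^{(n-c)/2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\kappa_k=1$ for a complier, $\kappa_k=p_kW_k$ for an always-taker, and $\kappa_k=-(1-p_k)W_k$ for a never-taker. So the $\kappa_k$ with $k\notin\cC$ are independent, with mean zero and variance $p_k/(1-p_k)$ or $(1-p_k)/p_k$. They are independent of $\bZ_{\cC}$, which determines $\bD$ and all the $X_j$. For $j\notin\cC$ write $W_jX_j=\beta_j\kappa_j$, where $\beta_j$ is a function of $\bZ_\cC$. Then
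\[
U(s)=(1-s)^{c-1}\Bigl(\sum_{j\in\cC}W_jX_j\Bigr)\prod_{k\notin\cC}(1-s\kappa_k)
+(1-s)^c\sum_{S}(-s)^{|S|-1}\Bigl(\sum_{j\in S}\beta_j\Bigr)\prod_{k\in S}\kappa_k,
\]
where $S$ runs over nonempty sets of noncompliers and the first term is absent if $c=0$. The formulas for the mean follow.

Under the additional conditions, $|W_j|$ and $|\beta_j|$ are at most $1+v$. With $N=n-c$, the first term has norm at most $(1+v)c(1-s)^{c-1}(1+vs^2)^{N/2}$. Given $\bZ_\cC$, the terms of the sum over $S$ are orthogonal. Its second moment is therefore at most
\[
(1+v)^2\sum_{l\ge1}\binom Nl l^2s^{2l-2}v^l=(1+v)^2Nv(1+Nvs^2)(1+vs^2)^{N-2}.
\]
The triangle inequality gives \eqref{eq:U2}.
\end{proof}

\begin{lemma}\label{lem:unique}
Suppose $f(\bZ,\bD,\bY)$ has mean zero for every block in $\Omega_{n,m}$ with outcomes in a set $\mathcal Y$. If $\bz$ and $\bd$ differ in at most $n-m$ coordinates, then $f(\bz,\bd,\by)$ does not depend on $\by\in\mathcal Y^n$.
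\end{lemma}

\begin{proof}
Fix $\bd,\by,\by'$, and let $\bd^S$ be $\bd$ with the coordinates in $S$ flipped. Given a set $S_0$ of size at most $n-m$, take a block in which each $k\in S_0$ always takes treatment $d_k$ and the others are compliers. Then $\bD=\bd$ exactly when $\bZ=\bd^S$ for some $S\subseteq S_0$. Changing $\bY(\bd)$ from $\by$ to $\by'$ shows that
\[
\sum_{S\subseteq S_0}P_\phi(\bZ=\bd^S)\{f(\bd^S,\bd,\by)-f(\bd^S,\bd,\by')\}=0.
\]
By induction on $|S_0|$, every term vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $X_j=(2d-1)I(D_j=d)Y_j(\bD)$ in Lemma \ref{lem:U}. A complier has $D_j=Z_j$, independently of $\bD_{(j)}$, so $E(W_jX_j)=\Yb_j(d,\phi)$. Thus, for $c\ge1$,
\begin{equation}\label{eq:U1}
EU(s)=c(1-s)^{c-1}\,\Yb_i(d,\phi,Co).
\end{equation}
Since $\widehat Y_i(d,\phi)=\int_0^1U(s)\,ds$, it is unbiased. For $c=0$, both its mean and the estimand are zero. Uniqueness follows from Lemma \ref{lem:unique} applied to the difference of two unbiased statistics. The population identities hold because the blocks assigned to each mechanism form a simple random sample.
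\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
If $\bd$ is not reachable from $\bt$, changing $Y_j(\bd)$ in a block of type $\bt$ leaves the law of the data unchanged. This proves necessity. For sufficiency, put
\[
\alpha_k(Co)=(2D_k-1)W_k,\qquad \alpha_k(At)=\frac{D_k(1-Z_k)}{1-p_k},\qquad \alpha_k(Nt)=\frac{(1-D_k)Z_k}{p_k}.
\]
Checking the three types shows that $E\{\alpha_k(t)I(D_k=d)\}$ is one if $\tau_k=t$ and type $t$ can take treatment $d$, and is zero otherwise. Consider
\[
\sum_{\bt}\sum_ja_j(\bt,\bD)\,Y_j\prod_k\alpha_k(t_k),
\]
with $\bt$ ranging over type vectors with at least $m$ compliers. Split according to the value of $\bD$ and use independence across individuals. The mean is the sum of $a_j(\boldsymbol\tau,\bd)Y_j(\bd)$ over all $j$ and all $\bd$ reachable from $\boldsymbol\tau$, which is $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
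Restrict outcomes to $\{-1,0,1\}$, so that the enlarged model is finite. Suppose an extension $\theta$ of $LDT_i$ is identified. If $\sum_\omega\mu(\omega)P_\omega=0$, then $\mu$ has total mass zero and is a multiple of a difference of two distributions, so $\sum_\omega\mu(\omega)\theta(\omega)=0$. By linear algebra, $\theta$ has an unbiased estimator $f$. Since $\theta$ is odd in the outcomes, $\{f(\bz,\bd,\by)-f(\bz,\bd,-\by)\}/2$ is unbiased too. By Lemma \ref{lem:unique} with $m=0$, this odd part equals $\sum_jH_jW_jY_j$ at every data point. Hence $\sum_jH_jW_jY_j$ is unbiased for \eqref{eq:ext} under $g$.

Suppose $g$ is not personalized. Then there are $j$ and $\bd^*\in\{0,1\}^{n-1}$ for which
\[
\delta(\bz_{(j)})=I\{g_{(j)}(1,\bz_{(j)})=\bd^*\}-I\{g_{(j)}(0,\bz_{(j)})=\bd^*\}
\]
is not identically zero. Take $Y_j(\bd)=I(\bd_{(j)}=\bd^*)$ and all other outcomes zero, so that \eqref{eq:ext} vanishes. For $k\ne j$ let $u_k=P_\phi(Z_k=d^*_k)$, and let $F(\bu)=E_\phi\,\delta(\bZ_{(j)})$. This is a nonzero multilinear polynomial in $\bu$. When $D_k=d_k^*$,
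\[
P_\phi(Z_k=z_k)(1-s\kappa_k)=
\begin{cases}(1-s)u_k,&z_k=d_k^*,\\ 1-(1-s)u_k,&z_k\ne d_k^*.\end{cases}
\]
Unbiasedness therefore requires
\begin{equation}\label{eq:F}
0=E\{H_jW_jI(\bD_{(j)}=\bd^*)\}=\int_0^1F\bigl((1-s)\bu\bigr)\,ds .
\end{equation}
The integral divides each monomial of degree $l$ in $F$ by $l+1$. It is thus a nonzero polynomial, and \eqref{eq:F} holds only on a null set, which does not depend on the extension.

If $g$ is also nondecreasing, choose $\bd^*$ coordinatewise maximal among the vectors with $\delta\not\equiv0$. Then $\delta\ge0$, because $\delta(\bz_{(j)})=-1$ would make $g_{(j)}(1,\bz_{(j)})$ a larger such vector. The integral in \eqref{eq:F} is then positive for every mechanism.

If $g$ is personalized, some individual $j$ has $D_j=1-Z_j$. Take $Y_j(\bd)=d_j$ and all other outcomes zero. Then \eqref{eq:ext} is nonnegative, whereas $E(H_jW_jY_j)=-EH_j<0$ for every mechanism.

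Finally, suppose an extension of the pooled effect is identified. Let $\pi,\pi'$ give the same data law, and let $(a,b)$ and $(a',b')$ be their means of $(c_iLDT_i,c_i)$. Mix each equally with a block of $n$ compliers having $LDT_i=\pm1$. This gives $(a\pm n)/(b+n)=(a'\pm n)/(b'+n)$ for both signs, so $b=b'$ and $a=a'$. Thus $c_iLDT_i$ is identified. On $\Omega_{n,0}$ it has the unbiased estimator $\sum_jW_jY_j$, by Lemma \ref{lem:U} at $s=0$. The preceding argument now applies with $H_j$ replaced by $1$ and the integral in \eqref{eq:F} replaced by $F(\bu)$.
\end{proof}

The remaining proofs use two standard statistical bounds. First, if a block statistic has second moment at most $\sigma^2$ in every block, then its average over the blocks assigned to $\phi$ has variance at most $\sigma^2/B_\phi$. Indeed, the encouragements contribute $B_\phi^{-1}$ times the average block variance, and sampling without replacement contributes at most $B_\phi^{-1}$ times the average squared block mean. The second is Le Cam's two-point bound.

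\begin{lemma}\label{lem:lecam}
Let $\theta=B^{-1}\sum_i\theta_i$ with $|\theta_i|\le2$. Draw the blocks independently from $\pi_+$ or from $\pi_-$, two distributions on the allowed blocks under which $\theta_i$ has mean $\pm\Delta$. If the two laws of the full data are within total variation distance $1/2$, then the minimax error is at least $|\Delta|/\sqrt2-2/\sqrt B$.
\end{lemma}

\begin{proof}
We have $(\widehat\theta-\Delta)^2+(\widehat\theta+\Delta)^2\ge2\Delta^2$, and the two laws share mass at least $1/2$. So $\|\widehat\theta\mp\Delta\|\ge|\Delta|/\sqrt2$ under one of them. Under each, $\|\theta\mp\Delta\|\le2/\sqrt B$.
\end{proof}

We also use three facts about a real polynomial $Q$ of degree at most $K\ge1$. Let $T_K$ be the Chebyshev polynomial, so that $T_K(\cos t)=\cos Kt$ and $T_K(\cosh t)=\cosh Kt$.
\begin{enumerate}
\item[(P1)] If $|Q|\le1$ on $[-1,1]$, then $|Q(y)|\le T_K(|y|)$ for real $|y|\ge1$. This is Chebyshev's inequality.
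\item[(P2)] If $|Q|\le1$ on $[0,1]$, the absolute values of its coefficients sum to at most $12^K$. Indeed, Bernstein's ellipse inequality gives $|Q|\le(3+\sqrt8)^K\le6^K$ on the complex unit circle, and this bounds each of the $K+1$ coefficients.
\item[(P3)] There is an absolute constant $A\ge1$ such that, if $N\ge AK$ and $|Q|\le1$ at $N+1$ consecutive integers, then $|Q|\le A\exp(AK^2/N)$ on the interval they span \citep{CR}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:rate}, upper bounds]
Write $L=\log B$ and $x=L^{3/2}/\sqrt n$, so that $\Gamma=\min\{L,\sqrt{mx}+x\}$. Let $v=1/\eta$, and let $C$ denote constants depending only on $\eta$. It suffices to estimate $\Yb(d,\phi,Co)$, the argument for $\psi$ being the same. Let $U$ be as in \eqref{eq:U1}.

Suppose first that $m^2\ge nvL$. Average $\int_0^rU(s)\,ds$ over the blocks assigned to $\phi$, with $r=m/(nv)$. By \eqref{eq:U1}, the absolute bias is at most $(1-r)^m\le1/B$. For $s\le r$ we have $nvs\le c$, and also $\sqrt{nv}\le2c$. So \eqref{eq:U2} gives $\|U(s)\|\le4(1+v)c\,e^{1-cs/2}$, whose integral is at most $8e(1+v)$. The error is at most $C/\sqrt B$.

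For \eqref{eq:rate} we may assume $L\ge40$, since otherwise the zero estimator suffices. Put
\[
K=\lfloor L/40\rfloor,\quad r=\min\Bigl\{1,\sqrt{\tfrac{L}{8nv}}\Bigr\},\quad h=\frac r{2K},\quad J=\lfloor K^2h/16\rfloor,\quad m^*=\max\{m,J+1\}.
\]
We construct a polynomial that equals one at $1$ and is small at $e^{-hc}$ for every integer $c\ge m$. The construction adapts the small-error search method of \citet{BCWZ}.

For $1\le l\le J$ we have $hl\le1$. Set
\[
k_l=\lceil(hl)^{-1/2}\rceil,\qquad \beta_l=\frac{1-\cos(\pi/(2k_l))}{1-e^{-hl}},\qquad Q_l(y)=T_{k_l}\bigl(1-\beta_l(1-y)\bigr).
\]
Since $\beta_l\le(\pi^2/8)/(1-e^{-1})<2$, we have $|Q_l|\le1$ on $[0,1]$. Also $Q_l(1)=1$, $Q_l(e^{-hl})=0$, and $\sum_lk_l\le\sum_l2(hl)^{-1/2}\le4\sqrt{J/h}\le K$. Define
\[
Q(y)=\frac{T_K(2e^{hm^*}y-1)}{T_K(2e^{hm^*}-1)}\prod_{l=1}^JQ_l(y)=\sum_{l=0}^{2K}a_ly^l .
\]
Then $Q(1)=1$ and $|Q|\le1$ on $[0,1]$. By (P2), $\sum_l|a_l|\le12^{2K}\le B^{1/8}$.

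Write $e^{hm^*}=\cosh^2t$ with $t>0$. Then $t\ge\sqrt{hm^*}$, and the denominator of $Q$ is $\cosh2Kt$. Every integer $c\ge m$ has $c\le J$ or $c\ge m^*$, and in both cases
\[
|Q(e^{-hc})|\le2\exp(-2K\sqrt{hm^*}).
\]
Moreover, $K\sqrt{hm^*}\ge\max\{\sqrt{mK^2h},\,K^2h/4\}$ and $K^2h=Kr/2\ge\min\{L,x\}/C$. Hence $K\sqrt{hm^*}\ge\Gamma/C$.

Now use the block statistic
\[
\Lambda=\sum_{l=0}^{2K}a_l\int_0^{1-e^{-lh}}U(s)\,ds .
\]
By \eqref{eq:U1}, its mean is $\{1-Q(e^{-hc})\}\Yb_i(d,\phi,Co)$, so its absolute bias is at most $2e^{-\Gamma/C}$. All the upper limits are at most $r$. With $u=nvr^2\le L/8$, inequality \eqref{eq:U2} gives
\[
\|\Lambda\|\le B^{1/8}(1+v)(1+\sqrt u+u/2)e^{u/2}\le2(1+v)B^{1/8}e^u\le CB^{1/4}.
\]
The average of $\Lambda$ over the blocks assigned to $\phi$ thus has standard deviation at most $CB^{-1/4}\le Ce^{-\Gamma/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}, lower bounds]
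The design is now arbitrary. We keep the notation $L$ and $x$.

\emph{Step 1: the parametric bound.} Let everyone comply. In each block set $Y_1\equiv0$ and $Y_j(\bd)=\xi_{d_1}(2d_j-1)$ for $j\ge2$, where $\xi_0,\xi_1$ are fair signs, all drawn independently. For each of the three estimands, $\theta_i$ is a linear combination of $\xi_0$ and $\xi_1$ with both coefficients at least $\eta/2$ in absolute value. The data carry no information on $\xi_{1-Z_1}$. So the posterior variance of $\theta$ is at least $\eta^2/(4B)$, and
\begin{equation}\label{eq:par}
R\ge\eta/(2\sqrt B).
\end{equation}

\emph{Step 2: a signed measure.} Put
\[
K=\lceil2\log(2B)\rceil,\qquad M=\lfloor\sqrt{nK}/5\rfloor,\qquad m'=\max\{m,2\}.
\]
If $M<2AK$, then $n\le CL$ and $x\ge L/C$. If $M<2m'$, then $m\ge\sqrt{nL}/C$ and $\sqrt{mx}\ge L/C$. In both cases $\Gamma\ge L/C$, and \eqref{eq:par} suffices. So assume $M\ge2\max\{AK,m'\}$. Then $M\le n$, and $N=M-m'$ satisfies $N\ge M/2\ge AK$.

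Let $Q$ have degree at most $K$, with $|Q|\le1$ on $\{m',\dots,M\}$. By (P3), (P1) and the inequality $T_K(1+2y)\le e^{2K\sqrt y}$,
\[
|Q(0)|\le A\exp\bigl(AK^2/N+2K\sqrt{m'/N}\bigr)\le G,\qquad G:=A\exp\{C(x+\sqrt{mx})\}.
\]
By the Hahn--Banach theorem, there is a signed measure $\nu$ on $\{m',\dots,M\}$ with $\sum_c|\nu(c)|\le G$ and $\sum_c\nu(c)Q(c)=Q(0)$ for all $Q$ of degree at most $K$. Define $\mu(c)=\nu(c)c/\{(c-1)G'\}$, where $0<G'\le2G$ is chosen so that $\sum_c|\mu(c)|=1$. Then
\begin{equation}\label{eq:mom}
\sum_c\mu(c)\frac{c-1}c\ge\frac1{2G},\qquad \sum_c\mu(c)\binom{c-1}l=0\quad(1\le l\le K).
\end{equation}
The second identity holds because $\frac c{c-1}\binom{c-1}l=\frac cl\binom{c-2}{l-1}$ is a polynomial of degree $l$ that vanishes at zero.

\emph{Step 3: two priors.} Under $\pi_\pm$, draw $c$ with probability $|\mu(c)|$ and set $\xi=\pm\operatorname{sign}\mu(c)$. Individual $1$ is a complier with $Y_1\equiv0$. A uniformly chosen set of $c-1$ others are compliers, with
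\[
Y_j(\bd)=\xi\,\chi(d_1)(2d_j-1).
\]
Here $\chi\equiv1$ if the estimand is $LDT$, and $\chi(d_1)=2d_1-1$ if it is an $LPT$. Each remaining individual is an always-taker or a never-taker by a fair coin, and has a constant outcome given by an independent fair sign. Then $\theta_i=b\,\xi(c-1)/c$, where $b=2$ for $LDT$ and $b=2(2d-1)(p_1^\phi-p_1^\psi)$ for $LPT(d,\phi,\psi,Co)$. By \eqref{eq:mom}, $\theta_i$ has mean $\pm\Delta$ with $|\Delta|\ge\eta/G$.

\emph{Step 4: the priors are hard to distinguish.} For $k\ge2$ let
\[
V_k=(2D_k-1)(2Z_k-1),\qquad V_k'=\chi(D_1)(2D_k-1)Y_k .
\]
The data are determined by the encouragements and these pairs. Given the encouragements, the complier set and $\xi$, the pair equals $(1,\xi)$ for a complier and is independently uniform on $\{\pm1\}^2$ for a noncomplier. The pairs are therefore independent of the encouragements, and independent across blocks, whatever the design.

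Let $f_{k,\xi}=(1+V_k)(1+\xi V_k')-1$. Under the uniform law on the pairs, these variables are independent across $k$, with mean $0$ and variance $3$. Relative to that law, the density of one block's pairs given $(c,\xi)$ is
\[
\ell_{c,\xi}=E_{\cC}\prod_{k\in\cC\setminus\{1\}}(1+f_{k,\xi})
=\sum_{S\subseteq\{2,\dots,n\}}\frac{\binom{c-1}{|S|}}{\binom{n-1}{|S|}}\prod_{k\in S}f_{k,\xi}.
\]
Orthogonality and \eqref{eq:mom} give, for either value of $\xi$,
\[
\Bigl\|\sum_c\mu(c)(\ell_{c,\xi}-1)\Bigr\|^2
\le\sum_{K<l<M}3^l\frac{\binom{M-1}l^2}{\binom{n-1}l}
\le\sum_{l>K}\frac{(3M^2/n)^l}{l!}
\le\sum_{l>K}\Bigl(\frac{3e}{25}\Bigr)^l\le e^{-K}.
\]
The one-block densities under $\pi_+$ and $\pi_-$ differ by $\sum_c\mu(c)(\ell_{c,1}-\ell_{c,-1})$. Their total variation distance is thus at most $e^{-K/2}\le1/(2B)$, and the distance for the full data is at most $1/2$.

Lemma \ref{lem:lecam} and \eqref{eq:par} now give $(1+4/\eta)R\ge\eta/(\sqrt2G)$. Together with \eqref{eq:par}, this is the lower bound in \eqref{eq:rate}.
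\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:share}]
Suppose $\rho>\rho^*$, so that $\gamma=\rho-\lambda(1-\rho)>0$. By the definition of $\lambda$, we have $(1+vs^2)^{1/2}\le(1-s)^{-\lambda}$. For $c\ge\rho n$, inequality \eqref{eq:U2} then gives
\[
\|\widehat Y_i(d,\phi)\|\le(1+v)(1+\sqrt v+v)\,n\int_0^1(1-s)^{\gamma n-1}ds=\frac{(1+v)(1+\sqrt v+v)}{\gamma}.
\]
This bound is free of $n$, which proves sufficiency.

Suppose $\rho\le\rho^*$. Write $\Lambda=\widehat{LDT}_i$, and let constants $C$ depend only on $p$. Consider a block $\omega_0$ with $c=\lceil\rho^*n\rceil$ compliers, each with $Y_j(\bd)=2d_j-1$. Give the other individuals zero outcomes and the noncomplier type for which $E\kappa_k^2=v$. Since $W_jY_j\ge1$ for each complier,
\[
E_{\omega_0}\Lambda^2\ge c^2\int_0^1\!\!\int_0^1\{(1-s)(1-t)\}^{c-1}(1+vst)^{n-c}\,ds\,dt
\ge\frac{c^2}{1+v}\int_0^1\!\!\int_0^1e^{nF(s,t)}\,ds\,dt,
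\]
where $F(s,t)=\rho^*\log\{(1-s)(1-t)\}+(1-\rho^*)\log(1+vst)$.

The ratio defining $\lambda$ is positive on $(0,1)$ and tends to zero at both ends, so it has an interior maximizer $s^*$. We have $F(s,s)\le0$, with equality at $s^*$. As $F$ is smooth and symmetric, its gradient vanishes at $(s^*,s^*)$. For large $n$, therefore, $F\ge-C/n$ on a square of area $1/n$, and $E_{\omega_0}\Lambda^2\ge n/C$.

It remains to pass from this estimator to all estimators. Fix a large $n$, and consider the finitely many blocks of $\Omega_{n,\lceil\rho n\rceil}$ with outcomes in $\{-1,0,1\}$. Choose a distribution $\pi$ on them that has full support, is invariant under negating all outcomes, and has $\pi(\omega_0)\ge1/4$. Let $P=\sum_\omega\pi(\omega)P_\omega$. Then $E_P\Lambda=0$ and $\sigma^2:=E_P\Lambda^2\ge n/C$.

If $f$ has mean zero under all these blocks, then by Lemma \ref{lem:unique} it does not depend on $\bY$ on the support of $P$. Symmetry gives $E_P(\Lambda f)=0$. By linear algebra, the signed measure $\Lambda P$ can be written as $\sum_\omega\mu(\omega)P_\omega$, and $\sum_\omega\mu(\omega)=E_P\Lambda=0$.

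Let $\epsilon=1/(4\sigma\sqrt B)$. For large $B$, the measures $\pi_\pm=\pi\pm\epsilon\mu$ are probability distributions, with data laws $(1\pm\epsilon\Lambda)P$. Since $\Lambda$ is unbiased, $LDT_i$ has mean $\pm\epsilon\sigma^2$ under them. Each $B$-fold product has $\chi^2$ divergence $(1+\epsilon^2\sigma^2)^B-1\le e^{1/16}-1$ from $P^{\otimes B}$, and so is within total variation distance $1/4$ of it. Lemma \ref{lem:lecam} yields
\[
\liminf_{B\to\infty}\sqrt B\,R_\phi(B,n,\lceil\rho n\rceil)\ge\frac{\sigma}{4\sqrt2}-2,
\]
which tends to infinity with $n$.
\end{proof}

\end{document}
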